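\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\zN}{\mathbb N}
\newcommand{\zK}{\mathbb K}
\newcommand{\zC}{\mathbb C}

\title{Almost frequently hypercyclic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how often a dense orbit of a linear operator can visit the open sets. Visits of positive density force weak mixing, and they are impossible for compact perturbations of the identity. We prove that both restrictions disappear at once below positive density. For every $g(N)=o(N)$ there is a compact operator $K$ on Hilbert space such that $I+K$ is not weakly mixing and one of its orbits visits each nonempty open set at least $g(N)$ times up to time $N$, for all large $N$. The same holds on every separable infinite-dimensional Banach space with an unconditional basis or with nontrivial type, and on the Argyros--Haydon space.

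On an arbitrary separable infinite-dimensional Banach space we obtain $N^{2/3-o(1)}$ visits. The exponent $2/3$ is optimal among $2$-summing perturbations of the identity. For perturbations in the Schatten class $\mathcal S_p$ the optimal exponent is $p/(p+1)$.
\end{abstract}

\maketitle

\section*{Introduction}

An operator $T$ on a Banach space $X$ is hypercyclic if some orbit $(T^nx)_n$ meets every nonempty open set. Following Bayart and Grivaux \cite{BayGri}, it is frequently hypercyclic if some orbit does so along sets of times of positive lower density. Two basic theorems separate these notions.

The first concerns weak mixing, that is, the hypercyclicity of $T\oplus T$. De la Rosa and Read \cite{DeRead} answered a question of Herrero by constructing a hypercyclic operator that is not weakly mixing, and Bayart and Matheron \cite{BayMat07} found examples on $c_0$ and $\ell_p$. In contrast, frequently hypercyclic operators are always weakly mixing \cite{GroPer05}, and positive upper density of the visits is already enough \cite{BMPP}.

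The second concerns existence. Ansari \cite{Ans} and Bernal-Gonz\'alez \cite{Ber} proved that every separable infinite-dimensional Banach space supports a hypercyclic operator, of the form identity plus compact. Shkarin \cite{Shk} showed that the visits of such an operator cannot all have positive upper density. In particular there is no frequently hypercyclic operator on the Argyros--Haydon space \cite{ArgHay}, where every operator is scalar plus compact.

One would like to know at which frequency these restrictions begin, and which frequencies are available on a given space. Bayart and Matheron \cite{BayMat09} raised the problem for weak mixing. They proved that on $\ell_1$ every sublinear frequency is realized by an operator that is not weakly mixing. On $c_0$ and on $\ell_p$, $1<p<\infty$, and so on Hilbert space, they obtained only a weaker result.

Given $g:\zN\to(0,\infty)$, we say that $x$ is \emph{$g$-frequently hypercyclic} for $T$ if for every nonempty open set $U$ there is $c>0$ such that
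$$
\#\{0\le n\le N: T^nx\in U\}\ge c\,g(N)\qquad\text{for all large }N.
$$
We then call $T$ $g$-frequently hypercyclic too. The choice $g(N)=N$ gives frequent hypercyclicity. Our first result locates both thresholds.

\begin{theorem}\label{main 1}
Let $X$ be a separable Banach space that contains uniformly complemented copies of $\ell_p^n$, $n\in\zN$, for some $p\in[1,\infty]$. For $g:\zN\to(0,\infty)$ the following are equivalent:
\begin{enumerate}
\item $g(N)=o(N)$.
\item $X$ supports a $g$-frequently hypercyclic operator that is not weakly mixing.
\item There is a compact operator $K$ on $X$ such that $I+K$ is $g$-frequently hypercyclic.
\item There is a compact operator $K$ on $X$ such that $I+K$ is $g$-frequently hypercyclic and not weakly mixing.
\end{enumerate}
\end{theorem}

The new implication is $(1)\Rightarrow(4)$. The hypothesis on $X$ is mild. It holds for Hilbert space, for $L_p[0,1]$ and $C[0,1]$, and for every infinite-dimensional space that has an unconditional basis \cite{Tza}, has nontrivial type, or has no finite cotype \cite[Chapters 14 and 19]{DJT}. The last class contains the Argyros--Haydon space. The hypothesis does fail for the spaces of Pisier \cite{Pis}. Our second result needs no hypothesis.

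\begin{theorem}\label{main 2}
Let $X$ be any separable infinite-dimensional Banach space.
\begin{enumerate}
\item There is a compact $2$-summing operator $K$ on $X$ such that $I+K$ is not weakly mixing and has a vector that is $N^\alpha$-frequently hypercyclic for every $\alpha<2/3$.
\item If $K$ is $2$-summing (for instance, nuclear) and $\lambda$ is a scalar, then $\lambda I+K$ is not $N^\alpha$-frequently hypercyclic for any $\alpha>2/3$.
\end{enumerate}
If $X$ is a Hilbert space and $0<p<\infty$, both statements hold with the Schatten class $\mathcal S_p$ in place of the $2$-summing operators and $p/(p+1)$ in place of $2/3$.
\end{theorem}

The point of Theorem \ref{main 2} is the rate and its optimality. It is a quantitative form of the Ansari--Bernal theorem: on every such space there is an orbit whose $k$-th visit to each nonempty open set occurs before time $k^{3/2+o(1)}$. In particular every such space supports a $2$-frequently hypercyclic operator in the sense of \cite{GupMun}. A better exponent valid for all spaces would require every one of them to carry an operator that is not scalar plus nuclear.

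Our starting point is the work of Cardeccia and Muro \cite{CarMur} on frequently recurrent backward shifts. They keep control of density by building return sets in a self-similar way, adding at each stage many translates of an earlier pattern. We build return sets of a similar kind, but we let the density decay, as slowly as we wish. As in \cite{BGLP}, it suffices to count the returns of a hypercyclic vector to its own neighbourhoods, so that hypercyclicity itself can be arranged along very sparse times.

The operator $K$ is multiplication by $z$ on a completion of the polynomials, and weak mixing is excluded by an invariant bilinear form. This framework comes from \cite{DeRead,BayMat07}. There, a relation $T^Px\approx q(T)x$ is imposed by making a polynomial of degree $P$ small. We instead make small a \emph{divisor} of $(1+z)^P-q(z)$, of much lower degree, whose roots are all close to $0$. This keeps $K$ compact, with explicit singular value bounds. It also makes the relation so accurate that it can be iterated many times. The upper bounds use Shkarin's method of counting zeros \cite{Shk}.

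The paper is organized as follows. Section \ref{prelim} contains the preliminaries. In Section \ref{model} we carry out the construction on $\ell_1$. In Section \ref{transfer} we transfer it to other spaces and prove the existence statements. Section \ref{upper} contains the upper bounds, and we end with some remarks and questions.

\section{Preliminaries and notation}\label{prelim}

Banach spaces are over $\zK=\mathbb R$ or $\zC$. We write $N_T(x,U)=\{n\in\zN_0:T^nx\in U\}$ and refer to \cite{GroPer11} for linear dynamics. The space $X$ contains \emph{uniformly complemented copies of $\ell_p^n$} if there is $C$ such that, for every $n$, there are operators $L:\ell_p^n\to X$ and $M:X\to\ell_p^n$ with $ML=I$, $\|L\|\le1$ and $\|M\|\le C$.

We use the following facts on the $2$-summing norm $\pi_2$; see \cite{DJT}. The $2$-summing operators form a Banach operator ideal that contains the nuclear operators. On Hilbert space they are the Hilbert--Schmidt operators, so the identity of $\ell_2^d$ has $\pi_2$-norm $\sqrt d$. A $2$-summing operator defined on a subspace extends to the whole space with the same $\pi_2$-norm. Every $2$-summing operator is a $2$-summing operator into a Hilbert space followed by a bounded operator. The product of two $2$-summing operators is compact.

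The next obstruction to weak mixing is the one used in \cite{DeRead,BayMat07}.

\begin{lemma}\label{form}
Suppose that there is a nonzero continuous bilinear form $b$ on $X$ with $b(Tu,v)=b(u,Tv)$ for all $u,v$. Then $T$ is not weakly mixing.
\end{lemma}
\begin{proof}
Suppose that $(u,v)$ is hypercyclic for $T\oplus T$. The functional $(y,y')\mapsto b(y,v)-b(u,y')$ vanishes on its orbit, hence everywhere. So $b(\cdot,v)=0$, and $b(y,T^nv)=b(T^ny,v)=0$ for all $y$ and $n$. Since the orbit of $v$ is dense, $b=0$.
\end{proof}

\subsection{A division lemma}
For $f=\sum a_nz^n\in\zC[z]$ and $r>0$ put $|f|_r=\sum|a_n|r^n$. This norm is submultiplicative and increases with $r$. We write $f\bmod w$ for the remainder of $f$ on division by $w$.

\begin{lemma}\label{newton}
If $|\zeta_0|,\dots,|\zeta_n|\le R$, then
\begin{equation}\label{eq newton}
z^n=\sum_{m=0}^nc_m\prod_{i<m}(z-\zeta_i)\qquad\text{with}\quad |c_m|\le\binom nmR^{n-m}.
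\end{equation}
If $w$ is monic of degree $d$ and its roots have modulus at most $R$, then for every polynomial $f$ and every $r>0$,
\begin{equation}\label{eq rem}
|f\bmod w|_r\le|f|_{r+2R}\qquad\text{and}\qquad|f\bmod w|_r\le(1+r/R)^d|f|_{2R}.
\end{equation}
\end{lemma}
\begin{proof}
Formula \eqref{eq newton} is Newton's interpolation formula. The coefficient $c_m$ is the sum of the $\binom nm$ monomials of degree $n-m$ in $\zeta_0,\dots,\zeta_m$. If the list of nodes begins with the roots of $w$, then $z^n\bmod w$ is the sum of the terms with $m<d$. Hence
$$
|z^n\bmod w|_r\le\sum_{m<d,\ m\le n}\binom nmR^{n-m}(r+R)^m.
$$
This is at most $(r+2R)^n$ and at most $(1+r/R)^d(2R)^n$, and \eqref{eq rem} follows by linearity.
\end{proof}

\section{The construction on $\ell_1$}\label{model}

The construction proceeds by levels $s=0,1,2,\dots$. Odd levels produce returns and even levels produce hypercyclicity. It depends on a sequence $(k_s)_{s\ge1}$ of positive integers with
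$$
k_s=1\quad\text{for even }s.
$$
The values for odd $s$ will be chosen in Section \ref{transfer}. We set
$$
A=2^{16},\qquad\rho_s=2^{-s^2},\qquad R_s=\frac{\rho_s}{512A}\qquad(s\ge0),
$$
and, starting from $d_0=0$ and $d_1=1$,
$$
d_{s+1}=2^{31}s^2k_sd_s,\qquad P_s=\frac{16d_s}{R_s}=2^{s^2+29}d_s\qquad(s\ge1).
$$
These choices give
\begin{align}
d_{s+1}&\ge4d_s,&(1+1/R_s)^{d_s}&\le2^{d_{s+1}}&&(s\ge0),\label{par 1}\\
k_sP_s&\le P_{s+1},&\rho_sk_sP_s&\le d_{s+1}/4&&(s\ge1).\label{par 2}
\end{align}
The density of the returns will be measured by
\begin{equation}\label{theta}
\theta_s:=\frac{k_1\cdots k_{s-1}}{P_s}=\frac{2^{-s^2-29-31(s-1)}}{((s-1)!)^2}.
\end{equation}
The essential point is that $\theta_s$ does not depend on $(k_j)_j$.

\begin{theorem}\label{thm model}
On real or complex $\ell_1(\zN_0)$ there are an operator $K$, a vector $x$ and a nonzero bounded symmetric bilinear form $b$ with the following properties. Here $(J_s)_{s\ge0}$ is a partition of $\zN_0$ into consecutive intervals with $\#(J_0\cup\dots\cup J_s)\le2d_{s+1}$.
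\begin{enumerate}
\item[(a)] $K=\bigoplus_sK_s+E$, where $K_s$ is a matrix indexed by $J_s$ whose norm on $\ell_p(J_s)$ is at most $\rho_s$ for every $p\in[1,\infty]$. At most two $n\in J_s$ have $Ee_n\ne0$, and for them $\|Ee_n\|_1\le4\cdot2^{-d_{s+1}}$.
\item[(b)] $b(Ku,v)=b(u,Kv)$ for all $u,v$, and $|b(e_n,e_m)|\le8\cdot2^{-d_{s+1}}$ if $n\in J_s$ and $m\le n$.
\item[(c)] The vector $x$ is hypercyclic for $T=I+K$. For every nonempty open set $U$ there are $c>0$ and $a\ge0$ such that, for all large $s$,
$$
\#\big(N_T(x,U)\cap[0,N]\big)\ge c\,\theta_{s+1}N-a\qquad\text{whenever }P_s\le N<P_{s+1}.
$$
\end{enumerate}
\end{theorem}

We work over $\zC$ and deduce the real case at the end of the section. Whenever a level $s$ is fixed we abbreviate
$$
d=d_s,\qquad D=d_{s+1},\qquad R=R_s,\qquad\rho=\rho_s,
$$
and we write $I_s=\{d_s,\dots,d_{s+1}-1\}$.

\subsection{A basis of the polynomials}
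Call a polynomial $q$ \emph{admissible at level} $s\ge1$ if it has a holomorphic logarithm near the disc $\{|z|\le R_s\}$ whose modulus on that disc is at most $d_s$. The constant $1$ is admissible at every level, and every $q$ with $q(0)\ne0$ is admissible at all large levels. Let $\mathcal Q$ be the countable set of polynomials with coefficients in $\mathbb Q+i\mathbb Q$ and nonzero constant term. We choose $q_s$ admissible at level $s$ in such a way that $q_s=1$ for odd $s$ and every element of $\mathcal Q$ occurs infinitely often.

\begin{lemma}\label{roots}
For $s\ge1$ there is a monic polynomial $w_s$ of degree $d_s$, with all its roots in $\{|z|\le R_s\}$, that divides $(1+z)^{P_s}-q_s(z)$.
\end{lemma}
\begin{proof}
For $1\le j\le d$ consider the equation
$$
z=\exp\Big(\frac{\log q_s(z)+2\pi ij}{P_s}\Big)-1.
$$
For $|z|\le R$ the exponent has modulus less than $8d/P_s=R/2$, so the right side has modulus less than $R$. By Rouch\'e's theorem there is a solution $z_j$ with $|z_j|<R$. The $z_j$ are distinct because $d\le P_s$, and $(1+z_j)^{P_s}=q_s(z_j)$. Take $w_s=\prod_j(z-z_j)$.
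\end{proof}

Put $w_0=1$, and for $s\ge0$ divide:
$$
w_{s+1}=w_sQ_s+G_s,\qquad G_s=w_{s+1}\bmod w_s.
$$
Since $|w_{s+1}|_{2R}\le(3R)^D$, Lemma \ref{newton} gives
\begin{equation}\label{eq G}
|G_s|_r\le(1+r/R)^d(3R)^D\qquad(r>0).
\end{equation}
The roots of $Q_s$ have modulus less than $7R$. Indeed, let $|z|=tR$ with $t\ge7$. Then $t-1>3(1+t)^{1/4}$ and $d\le D/4$, so
$$
|w_{s+1}(z)|\ge((t-1)R)^D>(1+t)^d(3R)^D\ge|G_s(z)|,
$$
and $Q_s(z)\neq0$.

List the roots of $Q_s$, with multiplicity, as $(\zeta_n)_{n\in I_s}$, and define
$$
f_n=w_s\prod_{d_s\le i<n}(z-\zeta_i)\qquad(n\in I_s).
$$
The polynomial $f_n$ is monic of degree $n$, so $(f_n)_{n\ge0}$ is a basis of $\zC[z]$. For $n\in I_s$ its roots have modulus at most $7R_s$. The $f_n$ with $n\in I_s$ span the multiples of $w_s$ of degree less than $d_{s+1}$.

The following estimate will be applied both to the norm and to the functional that defines $b$.

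\begin{lemma}\label{growth}
Let $1\le\lambda\le A$, and let $\sigma$ be a seminorm on $\zC[z]$ such that $\sigma(f_n)\le(\lambda R_s)^n$ for all $s\ge0$ and $n\in I_s$. Then $\sigma(z^n)\le1$ for all $n$, and for every $s\ge0$,
$$
\sigma(z^n)\le(64\lambda R_s)^n\qquad\text{if }n\ge d_{s+1}/2.
$$
\end{lemma}
\begin{proof}
Let $n\in I_s$. Apply \eqref{eq newton} with the roots of $w_s$ followed by the roots of $Q_s$ as nodes. We obtain $z^n=(z^n\bmod w_s)+\sum_{m=d_s}^nc_mf_m$ with $|c_m|\le\binom nm(7R_s)^{n-m}$. Therefore
\begin{equation}\label{eq step}
\sigma(z^n)\le\sigma(z^n\bmod w_s)+(8\lambda R_s)^n\qquad(n<d_{s+1}),
\end{equation}
the case $n<d_s$ being trivial.

Suppose that $\sigma(z^j)\le1$ for $j<d_{s+1}$. This holds for $s=0$, because $d_1=1$ and $f_0=1$. By \eqref{eq rem} and \eqref{par 1},
$$
\sigma(z^n\bmod w_s)\le|z^n\bmod w_s|_1\le2^D(2R)^n,
$$
so \eqref{eq step} yields
\begin{equation}\label{eq low}
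\sigma(z^n)\le2^{D+1}(8\lambda R)^n\qquad(n<D).
\end{equation}
Now let $n\in I_{s+1}$. The remainder $z^n\bmod w_{s+1}$ has degree less than $D\le n$. By \eqref{eq low} and the first inequality in \eqref{eq rem},
$$
\sigma(z^n\bmod w_{s+1})\le2^{D+1}|z^n\bmod w_{s+1}|_{8\lambda R}\le2^{n+1}(10\lambda R)^n.
$$
Using \eqref{eq step} at level $s+1$ we get
\begin{equation}\label{eq high}
\sigma(z^n)\le2(20\lambda R_s)^n+(8\lambda R_s)^n\le(64\lambda R_s)^n\le1\qquad(n\in I_{s+1}).
\end{equation}
By induction, \eqref{eq low} and \eqref{eq high} hold at every level, and $\sigma(z^n)\le 1$ for all $n$.

For $D/2\le n<D$ the second assertion follows from \eqref{eq low}, since $2^{D+1}\le8^n$. For $n\ge D$ it follows from \eqref{eq high} at some level $t\ge s$, since $R_t\le R_s$.
\end{proof}

\subsection{The norm and the operator}
Define
$$
\nu_n=2^{-d_{s+1}}(AR_s)^n\quad(n\in I_s),\qquad e_n=f_n/\nu_n,\qquad\Big\|\sum c_ne_n\Big\|=\sum|c_n|.
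$$
The completion of $\zC[z]$ is $\ell_1$, with unit vector basis $(e_n)$. Lemma \ref{growth} applies to $\sigma=\|\cdot\|$ with $\lambda=A$. Let $K$ be multiplication by $z$, let $x$ be the constant polynomial $1$, and take $J_s=I_s$.

If $n,n+1\in I_s$, then
$$
Ke_n=\zeta_ne_n+AR_se_{n+1}.
$$
For the last index of $I_s$ we have
$$
Ke_{D-1}=\zeta_{D-1}e_{D-1}+v_s,\qquad v_s=\frac{w_{s+1}-G_s}{\nu_{D-1}}.
$$
Here $\nu_{D-1}\ge2^{-D}(AR)^D$ and $\|w_{s+1}\|=\nu_D\le2^{-d_{s+2}}(AR)^D$. Moreover $\|G_s\|\le|G_s|_1\le(6R)^D$ by Lemma \ref{growth}, \eqref{eq G} and \eqref{par 1}. Thus
\begin{equation}\label{eq v}
\|v_s\|\le2^{D-d_{s+2}}+(12/A)^D\le2^{1-D}.
\end{equation}

Let $K_s$ be the bidiagonal matrix on $I_s$ with diagonal entries $\zeta_n$ and subdiagonal entries $AR_s$. Its absolute row and column sums are at most $(A+7)R_s\le\rho_s$, which bounds its norm on every $\ell_p(I_s)$. Let $Ee_{d_{s+1}-1}=v_s$, and $Ee_n=0$ for all other $n$. Then $K=\bigoplus K_s+E$ is bounded on $\ell_1$, and (a) holds.

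The norm has been chosen so that all multiples of $w_s$, of whatever degree, are small.

\begin{lemma}\label{ideal}
If $w_s$ divides $f$, then $\|f\|\le2^{1-d_{s+1}}|f|_{\rho_s}$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq multiples}
\|z^jw_s\|\le2^{-D}(\rho/2)^{j+d}\qquad(j\ge0).
\end{equation}
If $j<D-d$, expand $z^j$ by \eqref{eq newton} with the roots of $Q_s$ as nodes. This gives
$$
\|z^jw_s\|\le\sum_{i=0}^j\binom ji(7R)^{j-i}\nu_{d+i}\le2^{-D}(2AR)^{j+d}.
$$
If $j\ge D-d$, all monomials of $z^jw_s$ have degree at least $D/2$. By Lemma \ref{growth},
$$
\|z^jw_s\|\le|z^jw_s|_{64AR}\le(65AR)^{j+d}\le2^{-D}(130AR)^{j+d}.
$$
Since $\rho/2=256AR$, this proves \eqref{eq multiples}.

Now write $f=w_s\sum_jh_jz^j$. On the circle $|z|=\rho$ we have $|w_s(z)|\ge(\rho/2)^d$, so Cauchy's inequalities give $|h_j|\le\rho^{-j}(\rho/2)^{-d}|f|_\rho$. By \eqref{eq multiples}, $\|f\|\le2^{-D}|f|_\rho\sum_j2^{-j}$.
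\end{proof}

\subsection{The invariant form}
Let $\varphi(f)$ be the coefficient of $f_0$ in the expansion of $f$ in the basis $(f_n)$. For polynomials $u,v$ put
$$
b(u,v)=\varphi(uv).
$$
This form is symmetric and satisfies $b(Ku,v)=b(u,Kv)$. Also $b(e_0,e_0)=4$, which is the bound in (b) for $s=0$. Lemma \ref{growth} applies to $\sigma=|\varphi|$ with $\lambda=1$. The gain over the value $\lambda=A$ needed for the norm is what makes $b$ bounded.

Let $s\ge1$, $n\in I_s$ and $m\le n$. Write $f_nf_m=w_sH$ and $H=H_0+H_1$, where $H_0$ consists of the terms of degree less than $D-d$. The polynomial $w_sH_0$ lies in the span of $(f_i)_{i\in I_s}$, so $\varphi(w_sH_0)=0$. All monomials of $H_1$, and hence of $w_sH_1$, have degree at least $D/2$. Therefore
\begin{align*}
|\varphi(f_nf_m)|&\le|w_sH_1|_{64R}\le(65R)^d(64/A)^{D/2}|H|_{AR}\\
&\le2^{-5D}(65R)^d(2AR)^{n-d}|f_m|_{AR}\le2^{-5D}(2AR)^n|f_m|_{AR}.
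\end{align*}
We have $(2AR)^n=2^{n+D}\nu_n\le4^D\nu_n$. If $m\in I_t$, then $t\le s$ and likewise $|f_m|_{AR}\le(2AR_t)^m\le4^D\nu_m$. We conclude that
$$
|b(e_n,e_m)|\le2^{-5D}16^D=2^{-D}.
$$
So $b$ extends to a bounded form on $\ell_1$, and (b) holds.

\subsection{The visiting times}
We have $T^nx=(1+z)^n$. By Lemmas \ref{roots} and \ref{ideal} and by \eqref{par 2},
$$
\|T^{P_s}x-q_s\|\le2^{1-d_{s+1}}\big(e^{d_{s+1}/4}+|q_s|_1\big).
$$
For fixed $q\in\mathcal Q$ this tends to $0$ along the levels where $q_s=q$. Since $\mathcal Q$ is dense in $\ell_1$, the vector $x$ is hypercyclic.

For $r\ge1$ consider the set of finite sums
$$
\Sigma_r=\Big\{\sum_{j=r}^si_jP_j:\ s\ge r,\ 0\le i_j<k_j\Big\}.
$$
Given such a sum $n$, let $n_j$ be its partial sum up to level $j$, with $n_{r-1}=0$. By \eqref{par 2} and induction,
\begin{equation}\label{eq digits}
n_j<k_jP_j\le P_{j+1}.
\end{equation}
In particular the digits $i_j$ are determined by $n$.

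If $i_j\ne0$, then $j$ is odd and $q_j=1$. Hence $w_j$ divides $(1+z)^{P_j}-1$, and so it divides $(1+z)^{n_j}-(1+z)^{n_{j-1}}$. By Lemma \ref{ideal}, \eqref{eq digits} and \eqref{par 2},
$$
\|T^{n_j}x-T^{n_{j-1}}x\|\le2^{1-d_{j+1}}\cdot2e^{d_{j+1}/4}\le4(2/3)^{d_{j+1}}.
$$
Summing over $j$ we obtain
\begin{equation}\label{eq returns}
\sup_{n\in\Sigma_r}\|T^nx-x\|\longrightarrow0\qquad(r\to\infty).
\end{equation}

Let $s\ge r$ and $P_s\le N<P_{s+1}$. By \eqref{eq digits}, every sum with top level $s$ and $i_s<\min\{k_s,\lfloor N/P_s\rfloor\}$ lies in $[0,N]$. By \eqref{theta},
$$
k_1\cdots k_s=\theta_{s+1}P_{s+1}\ge\theta_{s+1}N,\qquad k_1\cdots k_{s-1}\lfloor N/P_s\rfloor\ge\theta_sN/2\ge\theta_{s+1}N.
$$
Consequently
\begin{equation}\label{eq count}
\#(\Sigma_r\cap[0,N])\ge k_r\cdots k_{s-1}\min\{k_s,\lfloor N/P_s\rfloor\}\ge\frac{\theta_{s+1}N}{k_1\cdots k_{r-1}}.
\end{equation}

Given a nonempty open set $U$, choose $a\in\zN_0$ with $T^ax\in U$. By \eqref{eq returns} there is $r$ such that $a+\Sigma_r\subseteq N_T(x,U)$. Then \eqref{eq count} gives (c). This proves Theorem \ref{thm model} in the complex case.

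For the real case, regard complex $\ell_1$ as a real space with basis $e_0,ie_0,e_1,ie_1,\dots$. This basis is $\sqrt2$-equivalent to the unit vector basis of real $\ell_1$. Let $J_s$ index the vectors $e_n,ie_n$ with $n\in I_s$, and replace $b$ by $\operatorname{Re}b$. The real matrix of $K_s$ has absolute row and column sums at most $(A+14)R_s\le\rho_s$. The two nonzero columns of $E$ in $J_s$ are $v_s$ and $iv_s$, which are controlled by \eqref{eq v}. Properties (b) and (c) are unaffected. \qed

\section{From $\ell_1$ to other Banach spaces}\label{transfer}

As in \cite{Ans,Ber}, we copy the operator along a biorthogonal system. Since our operator need not be nuclear, the system has to be chosen block by block.

\subsection{Biorthogonal systems with good blocks}
Let $(J_s)$ be a partition of $\zN_0$ into consecutive finite intervals. To a biorthogonal system $(x_n,x_n^*)_{n\ge0}$ in $X$ and an exponent $p$ we associate the operators
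$$
L_s:\ell_p(J_s)\to X,\quad L_s\xi=\sum_{n\in J_s}\xi_nx_n,\qquad M_s:X\to\ell_p(J_s),\quad M_sy=(x_n^*(y))_{n\in J_s}.
$$

\begin{lemma}\label{system}
Let $X$ be a separable infinite-dimensional Banach space.
\begin{enumerate}
\item[(i)] If $X$ contains uniformly complemented copies of $\ell_p^n$ with constant $C$, there is a biorthogonal system with dense span such that $\|L_s\|\le2$ and $\|M_s\|\le2^s+C$ for all $s$.
\item[(ii)] For every $X$ there is a biorthogonal system with dense span such that, with $p=2$, we have $\|L_s\|\le2$ and $\pi_2(M_s)\le2^s+6\sqrt{\#J_s}$ for all $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first construct one block. Let $F\subset X$ be a finite-dimensional subspace, let $\Phi\subset X^*$ be finite, and let $d\in\zN$. We claim that there are $L:\ell_p^d\to\bigcap_{\psi\in\Phi}\ker\psi$ and $M:X\to\ell_p^d$ with
$$
ML=I,\qquad M(F)=0,\qquad\|L\|\le1,
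$$
such that $\|M\|\le C$ in case (i) and $\pi_2(M)\le6\sqrt d$ in case (ii).

In case (i), fix $m>\dim F+\#\Phi$. Take $L':\ell_p^{dm}\to X$ and $M':X\to\ell_p^{dm}$ with $M'L'=I$, $\|L'\|\le1$ and $\|M'\|\le C$. Write $\ell_p^{dm}$ as the $\ell_p$-sum of $d$ copies $Y_i$ of $\ell_p^m$, and let $M_i':X\to Y_i$ be the components of $M'$. The subspace of $Y_i$ annihilated by all $\psi\circ L'$, $\psi\in\Phi$, has dimension greater than $\dim M_i'(F)$. By the Krein--Krasnosel'skii--Milman lemma \cite[Lemma 2.c.8]{LinTza}, it contains a unit vector $u_i$ at distance $1$ from $M_i'(F)$. Choose $u_i^*\in Y_i^*$ of norm one, vanishing on $M_i'(F)$, with $u_i^*(u_i)=1$. Then $L\xi=L'\sum_i\xi_iu_i$ and $My=(u_i^*(M_i'y))_i$ are as claimed.

In case (ii), choose a finite set $\Phi'$ of norm-one functionals such that $\|f\|\le2\max_{\psi\in\Phi'}|\psi(f)|$ for $f\in F$. Let $X_0$ be the common kernel of $\Phi\cup\Phi'$. For $f\in F$ and $y\in X_0$ we have $\|f\|\le2\|f+y\|$, hence $\|y\|\le3\|f+y\|$. By Dvoretzky's theorem there is $L:\ell_2^d\to X_0$ with $\|\xi\|/2\le\|L\xi\|\le\|\xi\|$. The map $f+L\xi\mapsto\xi$, from $F\oplus L(\ell_2^d)$ to $\ell_2^d$, has norm at most $6$. So its $\pi_2$-norm is at most $6\sqrt d$, and we extend it to $X$. The claim is proved.

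Now fix a dense sequence $(y_j)$ in $X$. We fill the intervals $J_s$ in order. At each moment we have a finite biorthogonal system, made of the pairs already indexed and one spare pair $(y,y^*)$ with $\|y\|=1$. The first spare pair is arbitrary. The claim is always applied with $F$ the span of the vectors of this system and $\Phi$ its set of functionals.

If $\|y^*\|>2^s$, we fill $J_s$ with a block given by the claim and keep the spare pair. If $\|y^*\|\le2^s$, we give the first index of $J_s$ to the spare pair and fill the remaining indices, if any, by the claim. In that case we choose a new spare pair as follows. Let $y_j$ be the first term outside the span of the indexed vectors $x_n$. Let $y$ be the normalization of $y_j-\sum_nx_n^*(y_j)x_n$, and let $y^*$ vanish on these $x_n$ and satisfy $y^*(y)=1$.

Each spare pair is eventually used, so the span of $(x_n)$ contains every $y_j$. The bounds on $L_s$ and $M_s$ follow from the triangle inequality.
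\end{proof}

\begin{lemma}\label{copy}
Let $K,x,b,(J_s)$ be given by Theorem \ref{thm model}. Let $(x_n,x_n^*)$ be a biorthogonal system in $X$ with dense span such that, for some $p$ and $C$,
$$
\|L_s\|\le2,\qquad\|M_s\|\le C2^s\sqrt{d_{s+1}},\qquad\sum_s\rho_s\|M_s\|<\infty.
$$
Define $\Psi:\ell_1\to X$ by $\Psi e_n=x_n$, and put
\begin{equation}\label{eq KX}
K_X=\sum_sL_sK_sM_s+\sum_nx_n^*\otimes\Psi(Ee_n).
\end{equation}
Then $K_X$ is compact, $I+K_X$ is not weakly mixing, and property {\rm(c)} holds for $I+K_X$ and the vector $\Psi x$. The second series in \eqref{eq KX} defines a nuclear operator.
\end{lemma}
\begin{proof}
The map $\Psi$ is bounded and has dense range. We have $\|x_n^*\|\le C2^s\sqrt{d_{s+1}}$ for $n\in J_0\cup\dots\cup J_s$, and $d_{s+1}\ge4^s$. By (a), the first series in \eqref{eq KX} converges in operator norm and the second in nuclear norm. So $K_X$ is compact. Biorthogonality gives $K_X\Psi=\Psi K$. Hence
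$$
N_{I+K_X}(\Psi x,U)=N_{I+K}(x,\Psi^{-1}(U)),
$$
and (c) passes to $I+K_X$.

By (b), $\sum_{n,m}|b(e_n,e_m)|\,\|x_n^*\|\,\|x_m^*\|$ is at most a constant times $\sum_s4^sd_{s+1}^32^{-d_{s+1}}<\infty$. Therefore
$$
b_X(y,y')=\sum_{n,m}b(e_n,e_m)x_n^*(y)x_m^*(y')
$$
is a continuous bilinear form on $X$, and $b_X(\Psi u,\Psi v)=b(u,v)$. It is nonzero. The identity $b_X(K_Xy,y')=b_X(y,K_Xy')$ holds on the range of $\Psi$, hence everywhere. Lemma \ref{form} applies.
\end{proof}

\subsection{Every sublinear frequency}

\begin{proof}[Proof of $(1)\Rightarrow(4)$ in Theorem \ref{main 1}]
We may assume that $g\ge1$. The numbers $\theta_s$ are fixed in advance and $P_{s+1}\ge k_s$. So for each odd $s$ we can choose $k_s$ so large that
$$
(s+3)\,g(N)\le\theta_{s+3}N\qquad\text{for all }N\ge P_{s+1}.
$$
Since $(\theta_s)$ decreases, we get $\theta_{t+1}N\ge t\,g(N)$ whenever $t\ge2$ and $N\ge P_t$.

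Apply Theorem \ref{thm model} with this sequence, and take the system of Lemma \ref{system}(i). Since $\sum\rho_s(2^s+C)<\infty$, Lemma \ref{copy} applies. The operator $T=I+K_X$ is not weakly mixing, and for every nonempty open set $U$,
$$
\frac{\#(N_T(\Psi x,U)\cap[0,N])}{g(N)}\longrightarrow\infty.\qedhere
$$
\end{proof}

\subsection{Polynomial frequencies}

\begin{proof}[Proof of Theorem \ref{main 2}(1) and of its Schatten version]
Fix $0<p<\infty$, and for odd $s$ take $k_s=\lceil2^{4ps-\sqrt s}\rceil$. Then
$$
\log_2d_s=ps^2-\tfrac13s^{3/2}+O(s\log s),
$$
and therefore
\begin{equation}\label{eq summable}
\sum_s2^s\rho_sd_{s+1}^{1/p}<\infty,\qquad\sum_s\rho_s^pd_{s+1}<\infty.
\end{equation}
Moreover $\log_2P_s\sim(p+1)s^2$ and $\log_2\theta_s\sim-s^2$. For $P_s\le N<P_{s+1}$ this gives
$$
\theta_{s+1}N=N^{\frac p{p+1}-o(1)}.
$$
So a vector satisfying (c) is $N^\alpha$-frequently hypercyclic for every $\alpha<p/(p+1)$.

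For an arbitrary space $X$, take $p=2$ and the system of Lemma \ref{system}(ii). By \eqref{eq summable}, $\sum_s\rho_s\pi_2(M_s)<\infty$. Thus Lemma \ref{copy} applies, and both series in \eqref{eq KX} converge in the $2$-summing norm.

For $X=\ell_2$ and arbitrary $p$, apply Lemma \ref{copy} to the canonical basis, with Euclidean norms on the blocks. The operator $\bigoplus K_s$ belongs to $\mathcal S_p$ by \eqref{eq summable}. The operator $E$ is a sum of operators of rank at most two and norm at most $8\cdot2^{-d_{s+1}}$, so it belongs to every Schatten class.
\end{proof}

\section{The upper bounds}\label{upper}

Part (i) of the next proposition is due to Shkarin \cite{Shk}. The other parts combine his argument with a classical resolvent estimate: if $W\in\mathcal S_p$ is quasinilpotent, $0<p<\infty$, there is $C$ such that
\begin{equation}\label{carleman}
\|(I-\xi W)^{-1}\|\le Ce^{C|\xi|^p}\qquad(\xi\in\zC).
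\end{equation}
See \cite[Section XI.9]{DunSch} or \cite{Ban}.

\begin{proposition}\label{prop upper}
Let $T=\lambda I+K$ be hypercyclic, with $K^2$ compact. There is a nonempty open set $U$ such that, for every $x\in X$, the number $\#(N_T(x,U)\cap[0,N])$ is
\begin{enumerate}
\item[(i)] $o(N)$;
\item[(ii)] $O(N^{p/(p+1)})$, if $X$ is a Hilbert space and $K\in\mathcal S_p$;
\item[(iii)] $O(N^{2/3})$, if $K$ is $2$-summing.
\end{enumerate}
\end{proposition}
\begin{proof}
In the real case we pass to complexifications when discussing spectra and entire functions. The adjoint of $T$ has no eigenvalues \cite[Chapter 2]{GroPer11}, so $K$ is quasinilpotent by the Riesz theory. The spectrum of $T$ is thus $\{\lambda\}$, and hypercyclicity forces $|\lambda|=1$. Let $W=\log(I+\lambda^{-1}K)$, defined by the power series. It is quasinilpotent, it is the product of $K$ and a bounded operator, and $T^n=\lambda^ne^{nW}$.

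Fix $x^*\ne0$ in $X^*$. The functionals $x^*$ and $T^*x^*$ are linearly independent, so
$$
U=\{y:|x^*(y)|<1<|x^*(Ty)|\}
$$
is nonempty and open. Given $x$, put $h(\xi)=x^*(e^{\xi W}x)$ and $G(\xi)=h(\xi)\overline{h(\bar\xi)}-1$. The function $G$ is entire and real on $\mathbb R$, and $G(n)=|x^*(T^nx)|^2-1$. If $n\in N_T(x,U)$, then $G(n)<0<G(n+1)$, so $G$ is not identically zero and vanishes somewhere in $(n,n+1)$. Jensen's formula gives
\begin{equation}\label{eq jensen}
\#(N_T(x,U)\cap[0,N])=O\Big(1+\max_{|\xi|\le2N+2}\log\|e^{\xi W}\|\Big).
\end{equation}
Quasinilpotence implies $\|e^{\xi W}\|\le C_\varepsilon e^{\varepsilon|\xi|}$ for every $\varepsilon>0$. This proves (i).

In case (ii), Cauchy's inequalities for \eqref{carleman} on the circle $|\xi|=n^{1/p}$ give
\begin{equation}\label{eq powers}
\|W^n\|\le C^{n+1}(n!)^{-1/p}
\end{equation}
with a new constant $C$. In case (iii), write $W=LM$, where $M$ is $2$-summing with values in a Hilbert space and $L$ is bounded. Then $ML$ is Hilbert--Schmidt. It is quasinilpotent, because $(ML)^{n+1}=MW^nL$. Since $W^{n+1}=L(ML)^nM$, estimate \eqref{eq powers} holds again, with $p=2$.

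In both cases put $\gamma=p/(p+1)<1$. Then
$$
\|e^{\xi W}\|\le C\sum_n\frac{(C|\xi|)^n}{(n!)^{1/\gamma}}\le C\Big(\sum_n\frac{(C|\xi|)^{\gamma n}}{n!}\Big)^{1/\gamma}=C\exp\big((C|\xi|)^\gamma/\gamma\big),
$$
and \eqref{eq jensen} finishes the proof.
\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{main 1} and \ref{main 2}]
In Theorem \ref{main 1}, statement (4) trivially implies (2) and (3). If (1) fails, all the sets of visiting times of a $g$-frequently hypercyclic vector have positive upper density. Then the operator is weakly mixing by \cite{BMPP}, and it is not of the form $I+K$ with $K$ compact, by Proposition \ref{prop upper}(i). So (2) and (3) fail. Theorem \ref{main 2}(2) and its Schatten version follow from parts (iii) and (ii) of the proposition.
\end{proof}

\section{Final remarks}

Our operators are also strongly recurrent. By \eqref{eq returns}, every vector of the form $(h_1(T)x,\dots,h_m(T)x)$, with $h_i$ polynomials, returns to each of its neighbourhoods along some $\Sigma_r$. Thus every finite direct sum $T\oplus\dots\oplus T$ has a dense subspace of vectors that recur with the prescribed frequency, although $T\oplus T$ is not hypercyclic. For frequently recurrent backward shifts, the corresponding dense lineability statement is proved in \cite{CarMur}.

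Theorem \ref{main 2} determines the exponent but leaves the endpoint undecided.

\textbf{Question 1.} Does every separable infinite-dimensional Banach space support an $N^{2/3}$-frequently hypercyclic operator?

The optimality in Theorem \ref{main 2} is relative to $2$-summing perturbations of scalars. We do not prove that a particular space forbids larger exponents for all of its operators. By Theorem \ref{main 1}, such a space contains no uniformly complemented copies of $\ell_p^n$ for any $p$.

\textbf{Question 2.} Which frequencies occur on the spaces of Pisier \cite{Pis}?

\end{document}
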